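\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf A Short Proof of the Bound on\\ Near-Minimum Circuits in Regular Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurjar and Vishnoi proved that a regular matroid on $m$ elements has $m^{O(\alpha^2)}$ circuits whose size is within a factor $\alpha$ of the minimum.
We give a short proof of this theorem, in the stronger form $m^{O(\alpha)}$ obtained recently by Chandrasekaran, Chekuri and Zhu and by Streit.
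The proof maps the cycles of a regular matroid injectively to the cycles of a direct sum of one graphic and one cographic matroid, losing only constant factors in weight and in girth.
Beyond elementary matroid theory, it uses only the textbook form of Seymour's decomposition theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

How many circuits of a matroid can be almost as short as the shortest one?
If the shortest circuit has size about $r$, then counting all small subsets of the $m$ elements gives a bound whose exponent grows with $r$.
For regular matroids the dependence on $r$ can be removed altogether.
The purpose of this paper is to give a simple reason for this.

\paragraph{Circuits in matroids}
Call a circuit $\alpha$-minimum if its size is at most $\alpha$ times the least size of a circuit.
Karger~\cite{Kar93} bounded the number of such circuits by $m^{O(\alpha)}$ in cographic matroids, and Subramanian~\cite{Sub95} did so in graphic matroids.
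For regular matroids, Gurjar, Thierauf and Vishnoi~\cite{GTV18} obtained a polynomial bound when $\alpha<3/2$.
Gurjar and Vishnoi~\cite{GV} then proved the bound $m^{O(\alpha^2)}$ for all $\alpha\ge1$.
Two recent papers improve the exponent.
Chandrasekaran, Chekuri and Zhu~\cite{CCZ26} prove $m^{O(\alpha)}$ by analyzing random deletion, and Streit~\cite{Str26} proves $(Km)^{2\alpha}$, for an absolute constant $K$, by refining the method of~\cite{GV}.

\paragraph{Codes and lattices}
The disjoint unions of circuits of a binary matroid are called its \emph{cycles}, and they form a binary linear code.
Such a code can have exponentially many words of minimum weight~\cite{ABV01}, so some hypothesis on the matroid is needed.
The code is called \emph{regular} when the matroid is~\cite{Kas08}.
A regular matroid is also represented by a totally unimodular matrix $A$, and its circuits control the short vectors of the lattice $L(A)=\{v\in\Z^m \mid Av=0\}$.
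Both applications of the counting problem are due to~\cite{GV}.

\subsection{Our results}

\paragraph{Near-minimum circuits in matroids}
We allow positive weights $w(e)$ on the elements and write $w(S)=\sum_{e\in S}w(e)$.
The \emph{girth} is the least weight of a circuit, or $\infty$ if there is no circuit.

\begin{theorem}[\textbf{Number of light cycles in a regular matroid}]
\label{thm:main}
Let $M$ be a weighted regular matroid with $m\ge1$ elements and girth greater than $r>0$.
For every $\alpha\ge1$, at most $(5m)^{72\alpha}$ cycles of $M$ have weight at most $\alpha r$.
\end{theorem}

\noindent
Every circuit is a cycle.
So with unit weights, the number of circuits of size at most $\alpha r$ is $m^{O(\alpha)}$ (for $m=1$ there is at most one circuit).
This contains the main theorem of~\cite{GV}.
Our contribution is the proof, and we have not optimized the constant in the exponent; the bound of~\cite{Str26} is sharper.
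The proof goes through the following statement, in which $\alpha$ does not appear.

\begin{theorem}[\textbf{Reduction to graphs}]
\label{thm:reduction}
Let $M$ be a weighted regular matroid of girth greater than $r>0$.
There is a matroid $N$, with the same elements and weights, such that
\begin{enumerate}
\item $N$ is the direct sum of a graphic and a cographic matroid,
\item $N$ has girth greater than $r/6$, and
\item there is an injection $\phi$ from the cycles of $M$ to the cycles of $N$ with $w(\phi(C))\le 2w(C)$ for every cycle $C$.
\end{enumerate}
\end{theorem}

\paragraph{Codewords and lattice vectors}
The two applications follow quickly; see Section~\ref{sec:lattice}, and see~\cite{Str26} for sharper exponents.

\begin{corollary}[\textbf{Regular codes and totally unimodular lattices}]
\label{cor:apps}
Let $m\ge2$ and $\alpha\ge1$.
A regular code of length $m$ and distance $d$ has $m^{O(\alpha)}$ codewords of weight at most $\alpha d$.
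If $A$ is totally unimodular with $m$ columns, and all nonzero vectors of $L(A)$ have Euclidean length greater than $\lambda>0$, then $L(A)$ has $m^{O(\alpha^2)}$ vectors of length at most $\alpha\lambda$.
\end{corollary}

\subsection{Techniques}

Like the earlier proofs, ours starts from Seymour's theorem~\cite{Sey80}, which builds regular matroids from graphic matroids, cographic matroids and $R_{10}$ by $1$-, $2$- and $3$-sums.
The proofs in~\cite{GV,CCZ26,Str26} work with an entire decomposition tree, in the refined form that comes from Chun and Oxley~\cite{CO11} and Aprile and Fiorini~\cite{AF22}.
They simulate subtrees by weights on auxiliary elements.
In addition, \cite{GV,Str26} sort circuits by signatures that record their passage through the tree, and \cite{CCZ26} and the corrected version of~\cite{GV} use $\Delta$--$Y$ exchanges.

None of this is needed here.
We find a single graphic or cographic contraction of $M$ that has large girth, \emph{delete} its elements from $M$, and repeat.
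Nothing is put in place of the deleted elements.
Deletion cannot lower the girth, so the constant-factor loss does not accumulate.

Several ingredients have precedents.
The end piece in Lemma~\ref{lem:end} plays the role of a leaf of a decomposition tree, and isolating such a piece is a familiar use of Seymour's theorem (see~\cite{Tru98}).
The principle that a light set is determined by its sum across a separation is central to~\cite{GV}; the last step of Lemma~\ref{lem:peel} is a variant of it.
Removing a few light sets to leave a part with no light cycle is in the spirit of the decompositions used to sparsify graphs~\cite{BK96} and codes~\cite{KPS24}.
Translating a coset by its lightest member is a standard device in coding theory.
Finally, the two arguments in Section~\ref{sec:graphs} are essentially those of Subramanian~\cite{Sub95} and Karger~\cite{Kar93}.

\subsection{Future directions}

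We do not know a proof of Theorem~\ref{thm:main} that avoids Seymour's theorem.
It would also be interesting to find an analogue of Theorem~\ref{thm:reduction} for every proper minor-closed class of binary matroids, for which the counting question is raised in~\cite{GV}.

\subsection{Organization of the rest of the paper}

After an outline in Section~\ref{sec:overview}, Section~\ref{sec:prelim} fixes notation and states the form of Seymour's theorem that we use.
Theorems~\ref{thm:reduction} and~\ref{thm:main} are proved in Section~\ref{sec:proof}, and Corollary~\ref{cor:apps} in Section~\ref{sec:lattice}.

\section{Overview of our proof}
\label{sec:overview}

Let $M$ be regular with girth greater than $r$.
The argument has four steps.

\begin{itemize}
\item \textbf{An end piece} (Section~\ref{sec:end}).
Apart from easy cases, $M$ has a dependent set $X$ that is attached to the other elements along a space of dimension at most two, such that contracting the other elements leaves a graphic or cographic matroid.

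\item \textbf{Restoring the girth} (Section~\ref{sec:peel}).
This contraction may have light circuits.
They disappear after we contract at most two of them, because a third would give a light dependent set in $M$.
We are left with a nonempty graphic or cographic contraction of girth greater than $r/6$.

\item \textbf{Encoding} (Section~\ref{sec:encode}).
Deleting these elements and repeating gives a sequence of minors whose ground sets partition that of $M$.
Once a cycle of $M$ is known on the earlier parts, its intersection with the next part lies in a known coset of the cycle space of the next minor.
This yields the injection $\phi$.

\item \textbf{Counting} (Section~\ref{sec:graphs}).
The graphic minors together form one graphic matroid, and the cographic minors form one cographic matroid.
Each of the two classical bounds is therefore applied only once.
\end{itemize}

\section{Matroid preliminaries}
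\label{sec:prelim}

Our reference for matroid theory is~\cite{Oxl11}.
All matroids below are binary.
We regard the ground set $E$ as a family of vectors over $GF(2)$, which the matroid determines up to a linear isomorphism of their span.
The span of $X$ is written $\spn{X}$.
The cycles are the subsets with sum zero, and they form a vector space under the symmetric difference $\triangle$.
The cycles of a cographic matroid are the cuts of the underlying graph, including the empty cut.

For $Y\subseteq E$, the cycles of the restriction $M|Y$ are the cycles of $M$ contained in $Y$.
We write $M.Y$ for the contraction $M/(E\setminus Y)$.
It is represented by $Y$ modulo $\spn{E\setminus Y}$, and its cycles are the sets $C\cap Y$ with $C$ a cycle of $M$.
Regular, graphic and cographic matroids are each closed under minors and direct sums.

A \emph{coloop} is an element that lies in no cycle.
Two distinct elements are \emph{in series} if they lie in exactly the same cycles.
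A matroid is \emph{cosimple} if it has no coloop and no two elements in series.
It is \emph{simple} if its vectors are nonzero and distinct, and we then identify it with its set of vectors.

\subsection*{One step of Seymour's decomposition}

Call a matroid \emph{basic} if it is graphic, cographic, or isomorphic to $R_{10}$.
All we need to know about $R_{10}$ is that it has rank $5$.

For $k=0,1,2$, a $(k+1)$-sum can be described as follows.
The two summands are represented in spaces that meet in a $k$-dimensional space $W$, and their common elements are represented by the nonzero vectors of $W$.
The sum consists of the remaining elements, $P$ from one summand and $Q$ from the other, and $\spn{P}\cap\spn{Q}=W$.

\begin{theorem}[\textbf{Seymour~\cite{Sey80}}; see {\cite[Theorem 8.3.1 and Corollary 13.4.6]{Oxl11}}]
\label{thm:seymour}
A regular matroid that is not basic satisfies one of the following.
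\begin{enumerate}
\item It is a $1$-sum of two nonempty regular matroids.
\item It is connected and is a $2$-sum of two regular matroids, each with at least three elements.
\item It is a $3$-sum of two regular matroids, each with at least six elements outside the closure of the common triangle.
\end{enumerate}
\end{theorem}

\noindent
For simple matroids the three cases can be stated together.

\begin{fact}[\textbf{Splitting a simple regular matroid}]
\label{fac:split}
A simple regular matroid that is not basic has a partition $(P,Q)$ such that, for $W=\spn{P}\cap\spn{Q}$, we have $\dim W\le2$, the sets $P\cup W$ and $Q\cup W$ are regular, and
$$|P\setminus W|,\ |Q\setminus W|\ \ge\ 2^{\dim W}.$$
\end{fact}

\begin{proof}
Up to loops and parallel copies, $P\cup W$ and $Q\cup W$ are the summands in Theorem~\ref{thm:seymour}.
The size bound is immediate for $1$-sums and $3$-sums.
In a $2$-sum, $P$ has at least two elements, of which at most one lies in $W$.
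If $P\setminus W$ were a single element, it would be the only element outside $\spn{Q}$ and hence a coloop, contrary to connectedness.
The same applies to $Q$.
\end{proof}

\section{Bounding the number of light cycles in a regular matroid}
\label{sec:proof}

\subsection{Finding an end piece}
\label{sec:end}

In this subsection, $M$ is a nonempty simple regular matroid with ground set $E$.

\begin{definition}[\textbf{Boundary, torso, piece}]
The \emph{boundary} of $X\subseteq E$ is the space $\partial X=\spn{X}\cap\spn{E\setminus X}$.
The \emph{torso} of $X$ is the simple matroid $X\cup(\partial X\setminus\{0\})$.
We call $X$ a \emph{piece} if its torso is regular and
$$\dim\partial X\le2,\qquad X\cap\partial X=\emptyset,\qquad |X|\ge2^{\dim\partial X}.$$
\end{definition}

\noindent
A sum of elements of $X$ lies in $\spn{E\setminus X}$ exactly when it lies in $\partial X$.
Hence $M.X$ is represented by $X$ modulo $\partial X$.
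In particular, if $X$ is a piece, then $M.X$ is a contraction of its torso.

\begin{lemma}[\textbf{An end piece}]
\label{lem:end}
Some piece of $M$ has a basic torso.
If $M$ is cosimple, then every piece is dependent.
\end{lemma}

\begin{proof}
The set $E$ is a piece, so we can choose an inclusion-minimal piece $X$.
Suppose that its torso is not basic, and split the torso into $P$ and $Q$ by Fact~\ref{fac:split}, with $W=\spn{P}\cap\spn{Q}$.
The space $\partial X$ has $0$, $1$ or $3$ nonzero vectors, and in the last case any two of them span it.
So we may name the sides so that $\partial X\subseteq\spn{Q}$.
We show that $X'=P\setminus W$ is a smaller piece.

Since $P\cap\partial X\subseteq W$, we have $X'\subseteq X$.
The inclusion is strict, because a vector of $Q\setminus W$ lies in $\spn{X}$ but not in $\spn{P}$.
Next, let $v\in\partial X'$, and write $v=a+b$ with $a\in\spn{X\setminus X'}$ and $b\in\spn{E\setminus X}$.
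Then $a\in\spn{Q}$, because $X\setminus X'\subseteq Q\cup W$.
Also $b=v+a\in\spn{X}$, so $b\in\partial X\subseteq\spn{Q}$.
Thus $v\in\spn{P}\cap\spn{Q}$, and we have shown that
$$\partial X'\subseteq W.$$
It follows that the torso of $X'$ lies in the regular set $P\cup W$, that $\dim\partial X'\le2$, that $X'$ misses $\partial X'$, and that $|X'|\ge2^{\dim W}\ge 2^{\dim\partial X'}$.
So $X'$ is a piece, contradicting minimality.

For the second statement, let $M$ be cosimple and suppose that a piece $X$ is independent.
For any cycle $C$, the sets $C\cap X$ and $C\setminus X$ have the same sum, which therefore lies in $\partial X$.
By independence, this sum determines $C\cap X$.
So the sets $C\cap X$ form a vector space of dimension at most $\dim\partial X$.
For each $e\in X$, membership of $e$ is a linear functional on this space.
These functionals are nonzero and distinct because $M$ is cosimple.
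Hence $|X|<2^{\dim\partial X}$, a contradiction.
\end{proof}

\subsection{Peeling off a minor of large girth}
\label{sec:peel}

\begin{lemma}[\textbf{A graphic or cographic contraction}]
\label{lem:peel}
Let $M$ be a nonempty weighted regular matroid of girth greater than $r>0$.
There is a nonempty set $Y\subseteq E$ such that $M.Y$ is graphic or cographic and has girth greater than $r/6$.
\end{lemma}

\begin{proof}
We use induction on $|E|$.
If some element $e$ is a coloop or has weight greater than $r/6$, take $Y=\{e\}$.

If $e$ and $f$ are in series, contract $f$ and add its weight to that of $e$.
This preserves the weights of all cycles, so induction gives a set $Y'$ for $M/f$.
If $e\notin Y'$, take $Y=Y'$.
Otherwise take $Y=Y'\cup\{f\}$.
Then $M.Y$ arises from $(M/f).Y'$ by putting $f$ in series with $e$ and restoring the two weights.
The girth is unchanged, and in the underlying graph we have subdivided an edge (graphic case) or doubled an edge (cographic case).

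In the remaining case, $M$ is cosimple and all weights are at most $r/6$.
Every circuit then has at least seven elements, so $M$ is simple.
Lemma~\ref{lem:end} gives a dependent piece $X$ with a basic torso.
The torso contains a circuit with at least seven elements, so it is not the rank-$5$ matroid $R_{10}$.
Hence $M.X$ is graphic or cographic.

Start from $M.X$ and, as long as the current matroid has a circuit of weight at most $r/6$, contract one such circuit.
We claim that this happens at most twice.
Otherwise, let $L$ be the union of the first three circuits.
Contracting a circuit with $s$ elements lowers the rank by $s-1$, so $L$ has rank $|L|-3$ in $M.X$.
On the other hand, $w(L)\le r/2$, so $L$ is independent in $M$.
Its rank modulo $\partial X$ is therefore at least $|L|-2$, a contradiction.

Thus the elements contracted in this process weigh at most $r/3$ in total, whereas $w(X)>r$ because $X$ is dependent.
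The set $Y$ of remaining elements is nonempty, and the final matroid $M.Y$ is as required.
\end{proof}

\subsection{Encoding the cycles}
\label{sec:encode}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $E_1=E$.
While $E_i$ is nonempty, apply Lemma~\ref{lem:peel} to $M|E_i$, which is regular and has girth greater than $r$.
Let $Y_i$ be the resulting set, and put
$$N_i=(M|E_i).Y_i,\qquad E_{i+1}=E_i\setminus Y_i.$$
The sets $Y_1,\dots,Y_t$ partition $E$, and $N=N_1\oplus\dots\oplus N_t$ has girth greater than $r/6$.
Collecting the graphic summands, and then the others, expresses $N$ as the direct sum of a graphic and a cographic matroid.

Let $C$ be a cycle of $M$.
For each $i$, consider all cycles $C'$ of $M$ that agree with $C$ on $Y_1\cup\dots\cup Y_{i-1}$.
Let $A_i$ be the lightest of the sets $C'\cap Y_i$, with ties broken by a fixed order on the subsets of $E$.
Define
$$D_i=(C\cap Y_i)\,\triangle\,A_i,\qquad \phi(C)=D_1\cup\dots\cup D_t.$$
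If $A_i=C'\cap Y_i$ with $C'$ as above, then $C\triangle C'$ is a cycle of $M|E_i$ that meets $Y_i$ in $D_i$.
So $D_i$ is a cycle of $N_i$, and $\phi(C)$ is a cycle of $N$.
Since $C$ itself is a candidate for $C'$, we have $w(D_i)\le2w(C\cap Y_i)$, and hence $w(\phi(C))\le2w(C)$.
Finally, $A_i$ depends only on $C\cap(Y_1\cup\dots\cup Y_{i-1})$.
We can therefore recover $C\cap Y_i=D_i\triangle A_i$ from $\phi(C)$ for $i=1,\dots,t$ in turn, so $\phi$ is injective.
\end{proof}

\subsection{Counting in graphs}
\label{sec:graphs}

The classical bounds are usually stated for circuits.
We need them for cycles, so we include the proofs.

\begin{lemma}[\textbf{Light cycles in a graphic or cographic matroid}; after~\cite{Kar93,Sub95}]
\label{lem:graphs}
Let $m\ge1$ and $\beta\ge1$.
A weighted graphic or cographic matroid with at most $m$ elements and girth greater than $g>0$ has at most $(5m)^{3\beta}$ cycles of weight at most $\beta g$.
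\end{lemma}

\begin{proof}
\emph{Graphic case.}
Split the cycle into edge-disjoint circuits of the graph, and walk once around each of them.
Mark the first edge.
After that, mark the current edge whenever the weight traversed since the last marked edge, including the current edge, exceeds $g/2$.
A circuit of weight $x>g$ receives at most $1+2x/g\le3x/g$ marks, so there are at most $3\beta$ marks in all.
Cyclically consecutive marked edges are joined by a path, possibly trivial, of weight at most $g/2$.
Such a path is determined by its ends, since two of them would contain a circuit of weight at most $g$.
So the cycle is determined by the list of its marked edges, each with a direction and a bit saying whether it starts a new circuit.
There are at most $(4m+1)^{3\beta}$ such lists.

\emph{Cographic case.}
Identifying one vertex from each component does not change the cuts, so we may assume that the graph is connected, with $n\le2m$ vertices.
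Put $k=\lceil2\beta\rceil\le3\beta$, and call a cut \emph{light} if its weight is at most $kg/2$.
If $n\le k$, there are at most $2^k$ cuts.
If $n>k$, the cut around each vertex weighs more than $g$, so the non-loop edges weigh more than $ng/2$ in total.
A non-loop edge chosen with probability proportional to its weight thus lies in a given light cut with probability at most $k/n$.
Hence some non-loop edge is avoided by at least a fraction $1-k/n$ of the light cuts.
These remain light cuts when that edge is contracted in the graph, and all nonempty cuts still weigh more than $g$.
Repeating until $k$ vertices remain bounds the number of light cuts by
$$2^k\prod_{j=k+1}^{n}\frac{j}{j-k}=2^k\binom nk\le(4m)^{3\beta}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:reduction}, it suffices to count the cycles of $N$ of weight at most $2\alpha r$.
Each is the union of a cycle of the graphic summand and a cycle of the cographic summand, both of weight at most $2\alpha r$.
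Lemma~\ref{lem:graphs}, with $g=r/6$ and $\beta=12\alpha$, leaves at most $(5m)^{36\alpha}$ choices for each of the two.
\end{proof}

\section{Number of light codewords and short lattice vectors}
\label{sec:lattice}

We use one standard fact about a totally unimodular matrix $A$ (see~\cite[Chapter 3]{Onn10}).
Each circuit of its column matroid is the support of exactly two vectors in $L(A)\cap\{-1,0,1\}^m$, and every $v\in L(A)$ is a sum $u_1+\dots+u_p$ of such vectors with $\sum_i\norm{u_i}_1=\norm{v}_1$.

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
Codewords are cycles, so the first statement is Theorem~\ref{thm:main} with unit weights, $r=d/2$, and $2\alpha$ in place of $\alpha$.

For the second, put $r=\lambda^2$.
Every circuit of the column matroid of $A$ has more than $r$ elements.
If $v\in L(A)$ has length at most $\alpha\lambda$, then $\norm{v}_1\le\norm{v}_2^2\le\alpha^2r$.
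Decompose $v$ as above and put $k_i=\lceil\norm{u_i}_1/r\rceil\le2\norm{u_i}_1/r$.
Then $\sum_ik_i\le2\alpha^2$, so there are at most $2^{2\alpha^2}$ possible sequences $(k_1,\dots,k_p)$.
Given the sequence, Theorem~\ref{thm:main} allows at most $2(5m)^{72k_i}$ choices for $u_i$.
The total is at most $\bigl(4(5m)^{72}\bigr)^{2\alpha^2}=m^{O(\alpha^2)}$.
\end{proof}

\end{document}
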